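\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title[Energy conservation for singular flows]{A short proof of energy conservation for inviscid singular flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shvydkoy proved that a weak solution of the Euler equations conserves energy in two situations. In the first, its singular set lies on a moving manifold of codimension at least two and the velocity is sufficiently integrable. In the second, the singular set is a hypersurface on which velocity and pressure have one-sided limits, with maximal functions in $L^3$ and $L^{3/2}$. We derive both theorems, critical exponents included, from Young's inequality for the mollified energy defect. No cut-off of the singular set is constructed. For hypersurfaces no jump relations are needed either, because the energy and its flux can be replaced by expressions that vanish at any two prescribed states.
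\end{abstract}

\maketitle

\section{Introduction}

We consider weak solutions of the incompressible Euler equations
\begin{align}
\partial_t u+\diver(u\otimes u)+\nabla p&=0,\label{E:mom}\\
\diver u&=0\label{E:div}
\end{align}
on $\R^n\times[0,T]$, $n\ge2$, and ask when
$$
\int|u(t)|^2\,dx=\int|u(0)|^2\,dx\qquad\text{for every }t\in[0,T].
$$
Onsager \cite{Onsager} predicted that this holds once $u$ has more than one third of a derivative. The prediction was confirmed by Eyink \cite{Eyink} and by Constantin, E and Titi \cite{CET}, and the sufficient condition was refined in \cite{DR,CCFS} to $u\in L^3_tB^{1/3}_{3,c_0}$. A velocity with a jump across a hypersurface just misses this class.

Shvydkoy \cite{S} allowed the regularity to fail on a singular set $S$ and obtained two criteria. In \cite[Theorem 3.2]{S}, the set $S$ lies on a $k$-dimensional manifold, $k\le n-2$, moving H\"older continuously in time, and $u\in L^3_tL^q_{\loc}$. In \cite[Theorem 4.4]{S}, it is a slit, that is, a moving hypersurface on which $u$ and $p$ have one-sided limits. Both proofs insert a cut-off of $S$ into the local energy balance. For the first theorem, the cut-off is built from coordinate charts that are extended and mollified in time, and the charts are then patched together. For the second, one introduces a measure describing the motion of the surface, computes the limits of the cut-off terms, and derives the jump relations and the kinematic condition. These make the surface terms cancel.

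Later results on thin singular or dissipative sets use coverings by cylinders or Minkowski neighborhoods \cite{LS,DI,DDI}. The argument by jump relations was extended to rectifiable sets in \cite{DIN}, for bounded solutions whose energy defect is a measure; see also \cite[Remark 3.8]{Drivas} for regular vortex sheets. Bounded solutions in $L^1_tBV_x$ are treated in \cite{DRI} by optimizing the mollifier. These additional hypotheses are not available in the setting of \cite{S}.

Here we prove both theorems by one short argument. Let $D$ be the energy defect of Duchon and Robert \cite{DR}. It is supported in $S$, so its mollification is automatically supported in a thin tube around $S$. If $D=\partial_tf+\diver F$, Young's inequality then bounds $D$ by the integrals of $|f|$ and $|F|$ over the tube (Lemma \ref{L:young}). In codimension two or more, we take for $f$ and $F$ the energy and its flux, and only the volume of the tube matters (Theorem \ref{T:main}). For a slit we take
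$$
f=(u-a)\cdot(u-b),\qquad F=fu+(p-\alpha)(u-b)+(p-\beta)(u-a).
$$
For constant $a,b,\alpha,\beta$ this pair has the same divergence $D$, and it vanishes both at $(u,p)=(a,\alpha)$ and at $(u,p)=(b,\beta)$. Choosing the two states close to the two one-sided limits makes it small on both sides of the slit, so there are no surface terms to compute or cancel (Theorem \ref{T:slit}).

This two-state form of the energy is the main new ingredient. When the states coincide it is the classical relative energy \cite{Dafermos}, which is used in \cite{DDII} to estimate space-time mollifications of $D$. Lemma \ref{L:young} is a removable singularity estimate in the tradition of \cite{HP}, and its tubes are those of \cite{DI}. The inclusion $\supp D\subset S$ is known (\cite[Lemma 2.3]{S}, see also \cite{Isett}); we prove it in a few lines with the commutator of \cite{CET}. The count of exponents in Theorem \ref{T:main} is that of \cite{S}. Apart from basic real analysis, the only result we quote is the Calder\'on--Zygmund theorem.

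\section{Weak solutions and the energy defect}\label{S:defect}

All solutions below belong to $L^3(\R^n\times[0,T])$. The pressure is
$$
p=(-\Delta)^{-1}\partial_i\partial_j(u_iu_j).
$$
The operators $(-\Delta)^{-1}\partial_i\partial_j$ are bounded on $L^s(\R^n)$ for $1<s<\infty$, and their kernels are $O(|x|^{-n})$ away from the origin \cite{Stein}. In particular, $p\in L^{3/2}(\R^n\times[0,T])$.

\begin{definition}
A divergence-free field $u\in C_w([0,T];L^2(\R^n))$ is a \emph{weak solution} if for all $t\in[0,T]$ and all vector fields $\psi\in C_0^\infty(\R^{n+1})$,
\begin{equation}\label{E:weak}
\Big[\int u\cdot\psi\,dx\Big]_0^t=\int_0^t\!\!\int\big(u\cdot\partial_t\psi+(u\otimes u):\nabla\psi+p\diver\psi\big).
\end{equation}
\end{definition}

As usual, this is equivalent to the formulation with divergence-free $\psi$.

\begin{definition}
A point of $\R^n\times[0,T]$ is \emph{regular} if it has a relatively open neighborhood $U\times I$ such that
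\begin{equation}\label{E:reg}
\int_{U\times I}|u(x-y,t)-u(x,t)|^3\,dx\,dt=o(|y|)\qquad\text{as }y\to0.
\end{equation}
The remaining points form the \emph{singular set} $S$.
\end{definition}

It suffices to compare the energies at times $0$ and $T$, since all our hypotheses pass to shorter intervals $[0,T']$. We build these two times into the notation. Functions on $\R^n\times[0,T]$ are extended by zero to $\R^{n+1}$. For a locally integrable scalar $f$ and vector $F$, with given end values $f(0),f(T)\in L^1_\loc(\R^n)$, define a distribution on $\R^{n+1}$ by
$$
\langle\Div(f,F),\phi\rangle=\Big[\int f\phi\,dx\Big]_0^T-\int_0^T\!\!\int(f\partial_t\phi+F\cdot\nabla\phi).
$$
For a smooth pair this is the function $\partial_tf+\diver F$ on $\R^n\times[0,T]$. The \emph{energy defect} and its support are
$$
D=\Div\big(|u|^2,\,(|u|^2+2p)u\big),\qquad Z=\supp D.
$$
If $D=0$, then $\|u(T)\|_2=\|u(0)\|_2$. Indeed, test $D$ with a function equal to $\phi_0(x/R)$ for $0\le t\le T$, where $\phi_0\in C_0^\infty(\R^n)$ and $\phi_0(0)=1$, and let $R\to\infty$. The flux is integrable, so its contribution is $O(1/R)$. Our task is therefore to show that $Z$ is empty.

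\begin{lemma}\label{L:supp}
$Z\subset S$.
\end{lemma}

\begin{proof}
A subscript $\delta$ denotes convolution in $x$ with a standard mollifier $h_\delta$ supported in $\{|y|<\delta\}$. Put $R=(u\otimes u)_\delta-u_\delta\otimes u_\delta$. Taking $\psi=h_\delta(x-\cdot)e_i$ on $[0,T]$ in \eqref{E:weak} shows that $u_\delta(x,\cdot)$ is absolutely continuous for each $x$, and that
$$
\partial_tu_\delta+u_\delta\cdot\nabla u_\delta+\nabla p_\delta=-\diver R.
$$
Multiplying by $2u_\delta$ gives
$$
\Div\big(|u_\delta|^2,\,(|u_\delta|^2+2p_\delta)u_\delta+2Ru_\delta\big)=2R:\nabla u_\delta.
$$
The left side tends to $D$ as $\delta\to0$, because $u_\delta\to u$ in $L^3$, $(p_\delta,R)\to(p,0)$ in $L^{3/2}$, and $u_\delta(t)\to u(t)$ in $L^2$ for $t=0,T$. Neither $R$ nor $\nabla u_\delta$ changes when a constant is subtracted from $u$. At the point $(x,t)$ we subtract $u(x,t)$, and H\"older's inequality gives
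$$
|R:\nabla u_\delta|(x,t)\le C\delta^{-n-1}\int_{|y|<\delta}|u(x-y,t)-u(x,t)|^3\,dy.
$$
By \eqref{E:reg}, this tends to zero in $L^1$ near each regular point.
\end{proof}

Let $V\subset\R^{n+1}$ be bounded and open, and let $\tau=\tau(r)>0$ tend to zero with $r$. We define the cylinder and the tube
$$
Q_r=\{|x|<r\}\times(-\tau,\tau),\qquad A_r=(Z\cap V)+2Q_r.
$$
The slice of a set $A$ at time $t$ is written $A(t)$.

\begin{lemma}\label{L:young}
Suppose that $\sup_{0\le t\le T}|A_r(t)|\to0$ as $r\to0$, and that $D=\Div(f,F)+g$ with $g\in L^1_\loc$. Then for all $\phi\in C_0^\infty(V)$,
$$
|\langle D,\phi\rangle|\le C_n\|\phi\|_\infty\liminf_{r\to0}\int_{A_r}\Big(\frac{|f|}{\tau}+\frac{|F|}{r}\Big)\,dx\,dt.
$$
\end{lemma}

\begin{proof}
In terms of ordinary distributional derivatives, $D=\partial_tf+\diver F+\mu$, where the measure $\mu=g+f(T)\delta_{t=T}-f(0)\delta_{t=0}$ satisfies $|\mu|(A_r)\to0$. Let $\rho_r=r^{-n}\tau^{-1}\rho(x/r,t/\tau)$ be a standard mollifier supported in $Q_r$. For small $r$, the function $D*\rho_r$ vanishes on $\supp\phi$ except at points of $(Z\cap V)+Q_r$. At such points it depends only on the restrictions of $f,F,\mu$ to $A_r$. By Young's inequality,
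$$
\|D*\rho_r\|_{L^1(\supp\phi)}\le\frac{C_n}{\tau}\int_{A_r}|f|+\frac{C_n}{r}\int_{A_r}|F|+|\mu|(A_r).
$$
Since $D*\rho_r\to D$ as distributions, the lemma follows.
\end{proof}

\section{Low-dimensional singular sets}\label{S:low}

\begin{definition}\label{D:cover}
The set $S$ admits a \emph{$k$-dimensional $C^{\gamma,1}$-cover} if each point of $\R^n\times[0,T]$ has a relatively open neighborhood $U\times I$, with $C^1$-diffeomorphisms $\varphi_t:U\to(-1,1)^n$, $t\in I$, such that
\begin{itemize}
\item[(a)] $\varphi_t(S(t)\cap U)\subset(-1,1)^k\times\{0\}^{n-k}$ for $t\in I$;
\item[(b)] $|\varphi_t(x)-\varphi_s(x)|\le C|t-s|^\gamma$ for $x\in U$ and $s,t\in I$.
\end{itemize}
\end{definition}

The definition in \cite{S} also requires a uniform bound on $\nabla\varphi_t$, which we do not need.

\begin{theorem}\label{T:main}
Let $u\in L^3(\R^n\times[0,T])$ be a weak solution whose singular set admits a $k$-dimensional $C^{\gamma,1}$-cover. Suppose that $u\in L^3([0,T];L^q_\loc)$, where
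\begin{equation}\label{E:expon}
0\le k\le n-2,\qquad 3\,\frac{n-k}{n-k-1}\le q<\infty,\qquad\gamma\ge\frac{q}{(q-2)(n-k)}.
\end{equation}
Then $D=0$, and $u$ conserves energy.
\end{theorem}

\begin{proof}
Suppose that $Z\ne\emptyset$. Take a chart $U\times I$ and an open ball $B$ with $\overline B\subset U$ such that $B\times I$ meets $Z$. The sets
$$
I_N=\{t\in I:\ |x-x'|\le N|\varphi_t(x)-\varphi_t(x')|\text{ for all }x,x'\in B\}
$$
are closed in $I$ by (b). They cover $I$, since each $\varphi_t^{-1}$ is Lipschitz on $\varphi_t(\overline B)$. Baire's theorem in the locally compact space $Z\cap(B\times I)$ gives an $N$ and a bounded open set $V$ with
$$
\emptyset\ne Z\cap V\subset B\times I_N.
$$

Put $m=n-k$ and $\tau=r^{1/\gamma}$, with $r<1$. The slice $A_r(t)$ is the $2r$-neighborhood of
$$
Y=\{x:\ (x,s)\in Z\cap V\text{ for some $s$ with }|s-t|<2\tau\}.
$$
If $Y\ne\emptyset$, fix one of the times $s\in I_N$ occurring here. By Lemma \ref{L:supp}, (a) and (b), the set $\varphi_s(Y)$ lies within distance $Cr$ of a $k$-dimensional cube, so it is covered by $Cr^{-k}$ balls of radius $r$. Hence $Y$ is covered by $Cr^{-k}$ sets of diameter at most $2Nr$, and
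$$
|A_r(t)|\le Cr^m\qquad\text{uniformly in }t.
$$

Let $f=|u|^2$ and $F=(|u|^2+2p)u$. For any ball $B'$, splitting $u\otimes u$ into its parts inside and outside the doubled ball $2B'$ gives
$$
\|p(t)\|_{L^{q/2}(B')}\le C\|u(t)\|_{L^q(2B')}^2+C\|u(t)\|_2^2.
$$
Thus $f\in L^1_tL^{q/2}_\loc$ and $F\in L^1_tL^{q/3}_\loc$. By H\"older's inequality,
\begin{multline*}
\int_{A_r}\Big(\frac{|f|}{\tau}+\frac{|F|}{r}\Big)\le Cr^{m(1-\frac2q)-\frac1\gamma}\int_0^T\|f(t)\|_{L^{q/2}(A_r(t))}\,dt\\
+Cr^{m(1-\frac3q)-1}\int_0^T\|F(t)\|_{L^{q/3}(A_r(t))}\,dt.
\end{multline*}
Both powers of $r$ are nonnegative by \eqref{E:expon}, and both integrals tend to zero by dominated convergence. Lemma \ref{L:young} gives $D=0$ in $V$, which contradicts $Z\cap V\ne\emptyset$.
\end{proof}

Baire's theorem is needed only because Definition \ref{D:cover} does not control $\varphi_t^{-1}$ uniformly in $t$. Some such control is used implicitly in the volume estimate of \cite{S}. If the inverses are assumed to be uniformly Lipschitz, then $I_N=I$ for large $N$ and this step disappears.

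\section{The case of a hypersurface: slits}\label{S:slits}

Let $\Sigma\subset\R^n\times[0,T]$ be a closed set formed by a $C^1$-family of oriented $C^2$-hypersurfaces. Thus, near each of its points, $\Sigma$ is the image of an embedding $(y,t)\mapsto(X(y,t),t)$ of $(-1,1)^{n-1}\times I$. Here $I$ is relatively open in $[0,T]$, the functions $X$, $\partial_tX$, $\nabla_yX$, $\nabla_y^2X$ are continuous, and $\nabla_yX$ has full rank. Let $\nu$ be the unit normal and $d\sigma_t$ the surface measure of $\Sigma(t)$, and put $d\sigma=d\sigma_t\,dt$. For $(x,t)\in\Sigma$, the normal limits and the normal maximal function of $w$ are
$$
w_\pm(x,t)=\lim_{s\to0^+}w(x\pm s\nu,t),\qquad w^*(x,t)=\sup_{0<|s|<s_0}|w(x+s\nu,t)|,
$$
where $s_0>0$ may depend on the coordinate patch.

\begin{definition}
The surface $\Sigma$ is a \emph{slit} of $u$ if $u_\pm$ and $p_\pm$ exist $\sigma$-almost everywhere, $u^*\in L^2_\loc(\sigma)$, and $p^*\in L^1_\loc(\sigma)$.
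\end{definition}

The tube now has volume of order $r$, so Lemma \ref{L:young} calls for a pair $(f,F)$ that is small on both sides of $\Sigma$. The next lemma supplies it.

\begin{lemma}\label{L:two}
Let $a,b$ be smooth vector fields and $\alpha,\beta$ smooth functions on $\R^{n+1}$. Put
\begin{equation}\label{E:two}
f=(u-a)\cdot(u-b),\qquad F=fu+(p-\alpha)(u-b)+(p-\beta)(u-a).
\end{equation}
Then $D=\Div(f,F)+g$ for some $g\in L^1_\loc$.
\end{lemma}

\begin{proof}
Expanding the products, we find
\begin{align*}
(f,F)={}&\big(|u|^2,(|u|^2+2p)u\big)-\sum_{i=1}^n(a_i+b_i)\,(u_i,\,u_iu+pe_i)\\
&+(a\cdot b-\alpha-\beta)\,(0,u)+(a\cdot b,\,\alpha b+\beta a).
\end{align*}
The first pair gives $D$, and the last pair is smooth. The pairs $(u_i,u_iu+pe_i)$ and $(0,u)$ have zero $\Div$ by \eqref{E:weak} and \eqref{E:div}. Finally, if $\Div(w,W)=0$ and $\theta$ is smooth, then $\Div(\theta w,\theta W)=w\partial_t\theta+W\cdot\nabla\theta\in L^1_\loc$.
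\end{proof}

\begin{theorem}\label{T:slit}
Let $u\in L^3(\R^n\times[0,T])$ be a weak solution whose singular set is contained in a slit $\Sigma$. Suppose that $u^*\in L^3_\loc(\sigma)$ and $p^*\in L^{3/2}_\loc(\sigma)$. Then $D=0$, and $u$ conserves energy.
\end{theorem}

\begin{proof}
By Lemma \ref{L:supp}, $Z\subset\Sigma$. Fix a point of $\Sigma$, a compact coordinate patch $K\subset\Sigma$ around it, and a small neighborhood $V\subset\R^{n+1}$ of the point. Take $\tau=r$ and $t\in[0,T]$. Since $\partial_tX$ is bounded on the patch, each point of $A_r(t)$ is within distance $Lr$ of $K(t)$, for a fixed $L$. If $V$ and $r$ are small, a nearest point $x\in K(t)$ is not on the edge of $K(t)$, so the given point equals $x+rs\nu$ with $|s|\le L$. The curvatures of $K(t)$ are bounded, so the map $(x,s)\mapsto x+rs\nu$ has Jacobian at most $2r$ for small $r$. Hence, for $G\ge0$,
\begin{equation}\label{E:tube}
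\frac1r\int_{A_r(t)}G\,dx\le2\int_{K(t)}\int_{-L}^LG(x+rs\nu,t)\,ds\,d\sigma_t.
\end{equation}
In particular, $|A_r(t)|\le Cr$.

Apply Lemma \ref{L:young} to the pair \eqref{E:two}, and use \eqref{E:tube} with $G=|f|+|F|$. On $K$ the function $G^*$ is bounded by a multiple of $1+(u^*)^3+(p^*)^{3/2}$, which is integrable. By dominated convergence, for $\phi\in C_0^\infty(V)$,
\begin{equation}\label{E:final}
|\langle D,\phi\rangle|\le2LC_n\|\phi\|_\infty\int_K\big(|f_+|+|F_+|+|f_-|+|F_-|\big)\,d\sigma.
\end{equation}
The constant does not depend on $a,b,\alpha,\beta$. Restrictions of smooth functions are dense in $L^3(K,\sigma)$ and in $L^{3/2}(K,\sigma)$, so we may let
$$
(a,\alpha)\to(u_+,p_+),\qquad(b,\beta)\to(u_-,p_-)\qquad\text{in }L^3(K,\sigma)\times L^{3/2}(K,\sigma).
$$
Every term of $f_+$ and $F_+$ contains a factor $u_+-a$ or $p_+-\alpha$. Every term of $f_-$ and $F_-$ contains a factor $u_--b$ or $p_--\beta$. By H\"older's inequality, the right side of \eqref{E:final} tends to zero. Thus $D=0$ in $V$, and $Z$ is empty.
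\end{proof}

\subsection{Other extensions}

Locally finite unions of singular sets are considered in \cite{S}. The present argument allows countable unions, with arbitrary intersections. Suppose that $S\subset\bigcup_jS_j$, where each $S_j$ is closed and, together with $u$, satisfies the covering and integrability hypotheses of Theorem \ref{T:main} or the slit hypotheses of Theorem \ref{T:slit}. The exponents may depend on $j$. If $Z\ne\emptyset$, Baire's theorem gives an index $j$ and an open set $W$ with $\emptyset\ne Z\cap W\subset S_j$. The corresponding proof, carried out with $V\subset W$, gives a contradiction. So $u$ conserves energy.

We do not discuss the mixed-norm variant of Theorem \ref{T:main} sketched in \cite[Section 3.1]{S}.

\section{Energy of vortex sheets}\label{S:sheets}

The smoothness of the slit was used only to obtain the upper bound \eqref{E:tube}. The same proof therefore covers sheets with corners.

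\begin{corollary}\label{C:sheet}
Let $u\in L^3(\R^n\times[0,T])$ be a weak solution whose singular set lies on the graph $x_n=\zeta(x',t)$ of a locally Lipschitz function. Suppose that $u$ and $p$ are locally bounded and have limits as $x_n\to\zeta(x',t)$ from above and from below, for almost every $(x',t)$. Then $D=0$, and $u$ conserves energy.
\end{corollary}

\begin{proof}
With $\tau=r$, the slice $A_r(t)$ lies in $\{|x_n-\zeta(x',t)|\le Lr\}$. By Fubini's theorem, \eqref{E:tube} holds with $e_n$ in place of $\nu$ and $dx'$ in place of $d\sigma_t$. The rest of the proof of Theorem \ref{T:slit} is unchanged.
\end{proof}

In Theorem \ref{T:slit} and Corollary \ref{C:sheet}, the proof that $D=0$ uses the global integrability of $u$ and $p$ only through the conditions $u\in L^3_\loc$, $p\in L^{3/2}_\loc$ and $u(t)\in L^2_\loc$. It therefore also gives the local energy balance for the periodic vortex sheets of \cite[Section 5]{S}, whether or not their energy is finite.

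\begin{thebibliography}{99}

\bibitem{CCFS} A. Cheskidov, P. Constantin, S. Friedlander and R. Shvydkoy, \emph{Energy conservation and Onsager's conjecture for the Euler equations}, Nonlinearity 21 (2008), 1233--1252.

\bibitem{CET} P. Constantin, W. E and E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994), 207--209.

\bibitem{Dafermos} C. M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Rational Mech. Anal. 70 (1979), 167--179.

\bibitem{DDI} L. De Rosa, T. D. Drivas and M. Inversi, \emph{On the support of anomalous dissipation measures}, arXiv:2301.09603.

\bibitem{DDII} L. De Rosa, T. D. Drivas, M. Inversi and P. Isett, \emph{Intermittency and dissipation regularity in turbulence}, arXiv:2502.10032.

\bibitem{DRI} L. De Rosa and M. Inversi, \emph{Dissipation in Onsager's critical classes and energy conservation in $BV\cap L^\infty$ with and without boundary}, arXiv:2307.09189.

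\bibitem{DIN} L. De Rosa, M. Inversi and M. Nesi, \emph{Dissipation for codimension 1 singular structures in the incompressible Euler equations}, Nonlinearity 39 (2026); arXiv:2412.08493.

\bibitem{DI} L. De Rosa and P. Isett, \emph{Intermittency and lower dimensional dissipation in incompressible fluids}, arXiv:2212.08176.

\bibitem{Drivas} T. D. Drivas, \emph{Mathematical theorems on turbulence}, arXiv:2601.09619.

\bibitem{DR} J. Duchon and R. Robert, \emph{Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations}, Nonlinearity 13 (2000), 249--255.

\bibitem{Eyink} G. L. Eyink, \emph{Energy dissipation without viscosity in ideal hydrodynamics. I. Fourier analysis and local energy transfer}, Phys. D 78 (1994), 222--240.

\bibitem{HP} R. Harvey and J. Polking, \emph{Removable singularities of solutions of linear partial differential equations}, Acta Math. 125 (1970), 39--56.

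\bibitem{Isett} P. Isett, \emph{On the endpoint regularity in Onsager's conjecture}, arXiv:1706.01549.

\bibitem{LS} T. M. Leslie and R. Shvydkoy, \emph{Conditions implying energy equality for weak solutions of the Navier--Stokes equations}, arXiv:1606.02363.

\bibitem{Onsager} L. Onsager, \emph{Statistical hydrodynamics}, Nuovo Cimento (9) 6 (1949), Supplemento, 279--287.

\bibitem{S} R. Shvydkoy, \emph{On the energy of inviscid singular flows}, J. Math. Anal. Appl. 349 (2009), 583--595. Numbering refers to arXiv:0803.2056.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
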